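\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lem}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{ex}[theorem]{Example}
\newtheorem{rem}[theorem]{Remark}

\newcommand{\cO}{\mathcal{O}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\eps}{\varepsilon}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\ov}{\overline}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\length}{length}

\begin{document}

\title[Multiplicities in Affine Grassmannians]{Multiplicities of Points
on Schubert Varieties in Affine Grassmannians}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary: 14M15. Secondary: 13H15, 17B08.}
\keywords{Schubert varieties, affine Grassmannians, nilpotent orbits,
multiplicities, positive characteristic.}

\begin{abstract}
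We show that the multiplicity of a point on the closure of a nilpotent
conjugacy class of $n\times n$ matrices, and hence on a Schubert variety
in the affine Grassmannian of $GL_n$, can depend on the characteristic of
the ground field. The exceptional primes can be exponentially large in a
power of $n$.
\end{abstract}

\maketitle

\section{Main result}

The \emph{multiplicity} of a point on an algebraic variety is the degree
of the tangent cone at that point. For Schubert varieties in Grassmannians
it satisfies a recurrence \cite{LW}, and Rosenthal and Zelevinsky
\cite{RZ} expressed it as a binomial determinant, valid in every
characteristic. In this note we prove that no characteristic-free formula
exists for affine Grassmannians. The failure occurs already for closures
of conjugacy classes of nilpotent matrices.

Since \cite{RZ}, positive rules have been found for Grassmannians
\cite{Kr}, for their Lagrangian and maximal orthogonal analogues (see
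\cite{IN}), and for covexillary Schubert varieties in the classical flag
varieties \cite{LY,AIJK}. None of these rules involves the ground field.
Li and Yong \cite{LY} pointed out that independence of the characteristic
was not known for flag varieties in general. For nilpotent matrices, the
closest earlier work known to us is \cite{PPY}, which describes the tangent
cones of the full nilpotent cone in characteristic zero. Closures of
nilpotent classes are normal in all characteristics \cite{KP,Do}, and
Frobenius split in all positive characteristics \cite{MK}, so one might
have expected their multiplicities to behave uniformly as well.

Let $\lambda$ be a partition of $n$, and put
$r_j(\lambda):=\sum_i\max(\lambda_i-j,0)$. Over an algebraically closed
field $k$, let $Y^0_\lambda$ be the class of nilpotent $n\times n$ matrices
of Jordan type $\lambda$. Its closure is the variety
$$
Y_\lambda=\{X\mid \rk X^j\le r_j(\lambda)\ \text{ for all } j\ge 1\},
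$$
which is the union of the classes $Y^0_\mu$ with $\mu\le\lambda$ in the
dominance order. Lusztig's map $X\mapsto (t-X)\,k[[t]]^n$ identifies
$Y_\lambda$ with an open subset of the Schubert variety indexed by
$\lambda$ in the affine Grassmannian $GL_n(k((t)))/GL_n(k[[t]])$, and it
sends $Y^0_\mu$ into the $GL_n(k[[t]])$-orbit indexed by $\mu$ \cite{Lu}.
The two varieties therefore have the same multiplicity along the stratum
$\mu$. This number depends only on $\lambda$, $\mu$ and the characteristic
$p\ge0$ of $k$, and we denote it by $M^{(p)}_\mu(\lambda)$.

\begin{theorem}\label{main}
There is a constant $C$ with the following property. For every integer
$l\ge1$ there exist $n\le Cl^{14}$ and partitions $\mu\le\lambda$ of $n$
such that
\begin{equation}\label{jump}
M^{(p)}_\mu(\lambda)>M^{(0)}_\mu(\lambda)
\end{equation}
for every prime $p\le 2^l$.
\end{theorem}

Thus every prime is exceptional for some pair $(\lambda,\mu)$. Moreover, no
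assumption of the form $p>n^a$, with $a$ fixed, guarantees that the
multiplicities agree with those in characteristic zero. We prove
Theorem~\ref{main} in the next section. First we give an example showing
that the jump cannot be seen at the vertex of the cone $Y_\lambda$.

\begin{ex}
Let $\mu=(1^n)$, so that $Y^0_\mu=\{0\}$. Then $M^{(p)}_\mu(\lambda)$ is the
degree of $Y_\lambda$. In every characteristic $Y_\lambda$ is the
birational image of the cotangent bundle of a partial flag variety (see
Step~1 below), and its degree is the top Segre number of that bundle. So it
does not depend on $p$. For $\lambda=(n)$ it equals $n!$.
\end{ex}

\section{Proof of Theorem \ref{main}}

Fix $l$ and a prime $p\le2^l$. Let $k=\ov{\mathbb F}_p$, and let $W$ be the
ring of Witt vectors of $k$. We write $\cO$ for either of the discrete
valuation rings $W$ and $k[[s]]$, and $\pi$ for its uniformizer $p$ or $s$.
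The valuation is $\nu$, and a bar denotes reduction modulo $\pi$. Let $J$
be the Jordan matrix of type $\mu$.

We shall find a matrix $J+\eps\xi$ over $W$ that lies on $Y_\lambda$, but
whose direction $\bar\xi$ is not in the tangent cone in characteristic $p$.
Step~1 shows that this suffices, and Step~2 restates the task in terms of
two operators that commute modulo $\eps$. In Step~3 we construct a plane
configuration that distinguishes $W$ from $k[[s]]$. Steps~4 and~5 encode
the configuration in a pair of operators.

\medskip\noindent{\bf Step 1: Arcs.}
An \emph{arc} over $\cO$ consists of a matrix $X=J+\eps\xi$, where
$0\ne\eps\in\pi\cO$ and $\xi$ has entries in $\cO$, and a flag of direct
summands $\cO^n=F_0\supset F_1\supset\cdots$ such that
$\rk F_j=r_j(\lambda)$ and $XF_j\subset F_{j+1}$. We call $\bar\xi$ the
\emph{direction} of the arc.

\begin{lem}\label{special}
If some arc over $W$ has a direction that is not the direction of any arc
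over $k[[s]]$, then \eqref{jump} holds.
\end{lem}

\begin{proof}
The pairs $(F,X)$ with $\rk F_j=r_j(\lambda)$ and $XF_j\subset F_{j+1}$
form a vector bundle over a flag scheme over $W$. Let $\cY$ be its image
under the proper map $(F,X)\mapsto X$; this is an integral scheme, flat
over $W$. Over the open part of $\cY$ where $\rk X^j=r_j(\lambda)$ for all
$j$, the map is an isomorphism, with inverse given by $F_j=\im X^j$. Hence
the geometric generic fiber of $\cY$ is $Y_\lambda$ in characteristic zero,
and the special fiber is a generically reduced scheme supported on
$Y_\lambda$ over $k$. Let $d$ be their common dimension.

The tangent cone of $Y_\lambda$ at $J$ over $k$ is the fiber at $c=0$ of
the closure of $\{(Z,c)\mid c\ne0,\ J+cZ\in Y^0_\lambda\}$. Through any
point of this fiber passes a curve that meets the latter set. Normalizing
and completing the curve, and taking for $F_j$ the saturation of
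$\im X^j$, we get an arc over $k[[s]]$. So the direction $\bar\xi$ of the
given arc $J+\eps\xi$ is not in the tangent cone.

Consequently there are $d$ linear forms that vanish at $\bar\xi$ and have
no common zero on the tangent cone except the origin. Lift them to forms
over $W$ vanishing at $\xi$, and evaluate these at $X-J$. We obtain
elements $f=(f_1,\dots,f_d)$ of the local ring $R$ of $\cY$ at the closed
point $J$. They generate a reduction of the maximal ideal of $J$ on
$Y_\lambda$ over $k$, and $(p,f)$ is a system of parameters of $R$.

Now use Lech's associativity formula \cite{Le}: if a system of parameters
of $R$ is split into two groups $f'$ and $f''$, then
$$
\mult(f',f'';R)=\sum_{\mathfrak q}
\mult(f';R_{\mathfrak q})\,\mult(f'';R/\mathfrak q),
$$
where $\mathfrak q$ runs over the minimal primes of $(f')$. (All these
primes have the expected height, since $R$ is a catenary domain.) For
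$f'=p$ the sum equals $M^{(p)}_\mu(\lambda)$. For $f'=f$, the two
$W$-points $J$ and $J+\eps\xi$ of $\cY$ give two different primes
$\mathfrak q$. The first contributes at least $M^{(0)}_\mu(\lambda)$, and
the second at least $1$.
\end{proof}

\medskip\noindent{\bf Step 2: Approximate modules.}
An \emph{approximate module} over $\cO$ is a graded free $\cO$-module
$N=\bigoplus_{j\ge1}N_j$ of finite rank, together with an element
$0\ne\eps\in\pi\cO$ and operators $x,y,\eta$ of degrees $1,-1,0$ such that
$$
xy-yx=\eps\eta .
$$
Its \emph{residue} is $(\bar N,\bar x,\bar y,\bar\eta)$. An approximate
module over $W$ is \emph{exotic} if its residue is not isomorphic to the
residue of any approximate module over $k[[s]]$. This property depends only
on $\eps$ and the graded $W[x,y]$-module $N/\eps N$. Indeed, replacing
$x,y$ by $x+\eps a$, $y+\eps b$ adds $[\bar a,\bar y]+[\bar x,\bar b]$ to
$\bar\eta$, and the same change can be made over $k[[s]]$.

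The module $N/\eps N$ is a representation of a preprojective algebra of
type $A$. The next proof is a first order version of the known
correspondence between such representations and nilpotent matrices
\cite{KP,Na,Ma,MV,ST}.

\begin{lem}\label{transfer}
Let $N$ be an exotic module, and put $v_j=\rk N_j$ and $v_0=0$. Let $\mu$
have $2v_j$ parts equal to $j$, and let $\lambda$ have $v_{j-1}+v_{j+1}$
parts equal to $j$, for each $j\ge1$. Then $\mu\le\lambda$ are partitions
of $n=2\sum_j jv_j$, and \eqref{jump} holds.
\end{lem}

\begin{proof}
Comparing second differences gives $r_j(\lambda)=r_j(\mu)+v_j$ for all
$j\ge0$. This proves the first assertion.

We first attach an approximate module $N'$ to any arc $(X,F)$ over $\cO$.
Put $E_j=\im J^j$ and $D_j=\sum_{a+b=j-1}J^a\xi J^b$, so that
$X^j\equiv J^j+\eps D_j$ modulo $\eps^2$. Since $F_j$ is a direct summand
containing $\im X^j$, we have
\begin{equation}\label{span}
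\bar F_j\supset \bar E_j+\bar D_j(\ker \bar J^j).
\end{equation}
Fix right inverses $\gamma_j:E_j\to\cO^n$ of $J^j$, defined over
$\mathbb Z$. The split injection $\sigma_j:=X^j\gamma_j:E_j\to F_j$ has the
form $1+\eps\zeta_j$, where $\bar\zeta_j=\bar D_j\bar\gamma_j$. Choose
decompositions $F_j=\sigma_jE_j\oplus N'_j$, with projections
$q_j:F_j\to N'_j$, and define $x=q_{j+1}X$ and $y=q_{j-1}$ on $N'_j$. For
$z\in N'_j$ write
$$
Xz=xz+\sigma_{j+1}z',\qquad z=yz+\sigma_{j-1}z''
\qquad (z'\in E_{j+1},\ z''\in E_{j-1}).
$$
Computing $q_jXz$ from each of these equalities, we find
\begin{align*}
(xy-yx)z&=q_j\bigl((\sigma_{j+1}-\sigma_j)z'
 -(X\sigma_{j-1}-\sigma_jJ)z''\bigr)\\
&=\eps\,q_j\bigl((\zeta_{j+1}-\zeta_j)z'
 -(\xi+X\zeta_{j-1}-\zeta_jJ)z''\bigr).
\end{align*}
So $N'$ is an approximate module, and its residue is determined by
$\bar\xi$, $\bar F$ and the subspaces $\bar N'_j$. Every complement of
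$\bar E_j$ in $\bar F_j$ can serve as $\bar N'_j$. Modulo $\eps$ we have
$N'_j=F_j/E_j$, with $x$ induced by $J$ and $y$ by the inclusions.

It is now enough to construct an arc over $W$, with the same $\eps$ as $N$,
for which $N'/\eps N'\cong N/\eps N$ and \eqref{span} is an equality for
all $j$. For then $N'$ is exotic. An arc over $k[[s]]$ with the same
direction would have the same $\bar F$, by \eqref{span}, and would yield
the residue of $N'$. So there is no such arc, and Lemma~\ref{special}
applies.

Let $V=\bigoplus_i N_i\otimes W[t]/(t^i)$. Working modulo $\eps$, define
$$
\iota_j:N_j\to V/t^jV,\qquad
\iota_j(z)=\sum_{a\ge0}\ \sum_{0\le b<j}x^ay^bz\otimes t^{j-1-b}.
$$
This is a split injection, since its component in $N_j\otimes t^{j-1}$ is
$z\otimes t^{j-1}$. As $x$ and $y$ commute modulo $\eps$ and $y^jN_j=0$,
we have
$$
t\,\iota_j(z)=\iota_{j+1}(xz),\qquad
\iota_j(z)\equiv\iota_{j-1}(yz)\pmod{t^{j-1}V}.
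$$
The preimages of the submodules $\im\iota_j$ therefore form a flag in
$V/\eps V$, and $t$ maps each member to the next. Lift this flag to a flag
$F'$ in $V$, and lift $t$ to an operator $X'$ with $X'F'_j\subset F'_{j+1}$.
Choose a linear map $\xi_0:V\to V$ that, for $z\in N_j$, sends
$z\otimes t^{j-1}$ to an element of $F'_j$ representing $\iota_j(z)$, and
kills $z\otimes t^c$ for $c<j-1$. On $W^n=V\oplus V$ put
$$
J=t,\qquad F_j=F'_j\oplus t^jV,\qquad X(u,u')=(X'u+\eps\xi_0u',\,tu').
$$
This is an arc, and $N'/\eps N'\cong N/\eps N$. For $z\in N_j$, the vector
$(0,z\otimes1)$ lies in $\ker J^j$, and $D_j$ maps it to
$(\xi_0(z\otimes t^{j-1}),0)$. Hence \eqref{span} is an equality.
\end{proof}

\medskip\noindent{\bf Step 3: A plane configuration.}
Let $\Lambda$ be an $\cO$-lattice in $\cO[1/\pi]^3$. Every nonzero vector
has a multiple in $\Lambda\setminus\pi\Lambda$, and so defines a point of
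the projective plane of $\bar\Lambda$. Three vectors are
\emph{$\Lambda$-independent} if the three points are not collinear. Put
$m=41l$.

The following lemma rests on von Staudt's construction of sums. It is a
variant of the fact that tropical Grassmannians depend on the
characteristic \cite{SS,Sp}.

\begin{lem}\label{plane}
There are $m$ nonzero vectors spanning $W[1/p]^3$, and $m$ lattices in this
space, with the following property. No $m$ nonzero vectors and $m$ lattices
in $k((s))^3$ have, lattice by lattice, the same independent triples.
\end{lem}

\begin{proof}
The binary expansion of $p$ gives integers $1=a_0<a_1<\dots<a_q=p$ with
$q\le2l$, where each $a_i$ with $i\ge1$ is a sum $a'_i+a''_i$ of two
earlier terms. Write $[a,b]=(a,b,1)$. Let $S$ consist of the vectors
$$
u_1=(1,0,0),\quad u_2=(0,1,0),\quad u_3=(1,-1,0),\quad [0,0],
$$
the vectors $[a_i,0]$ and $[0,a_i]$ for $i<q$, and the vectors
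$[a'_i,a''_i]$ for $i\ge1$. They define distinct points modulo $p$. Call a
triple in $S$ \emph{exact} if it contains some $u_i$ and has determinant
zero. Call the triple $u_3,[0,0],[a'_q,a''_q]$, whose determinant is
$\pm p$, \emph{special}.

Choose $g\in W^3$ whose reduction is off all lines joining two points of
$\bar S$, and put $c^+=c+pg$ for $c\in S$. Our vectors are $g$ and all $c$
and $c^+$. Our lattices are $W^3$, the lattices $Wc+pW^3$ for $c\in S$, and
the lattices $Wa+Wb+pW^3$ for the exact or special triples $\{a,b,c\}$. The
last lattice depends only on a line through some $\bar u_i$. So there are
at most $4|S|+1\le 24l+17\le m$ vectors, and at most as many lattices. We
repeat some of them to have exactly $m$.

Suppose that vectors and lattices in $k((s))^3$ have the same independent
triples, and keep the same names for the vectors. We may assume that the
first lattice is $k[[s]]^3$ and that all vectors are primitive in it. Let
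$\nu(a,b,c)$ be the valuation of $\det(a,b,c)$. The first lattice shows
that
\begin{equation}\label{unit}
\nu(a,c,g)=\nu(a,c^+,g)=0\qquad(a,c\in S,\ a\ne c).
\end{equation}
For each lattice $\Lambda$ there is a real function $w$ on our vectors such
that $\nu(a,b,c)\ge w(a)+w(b)+w(c)$, with equality exactly for the
$\Lambda$-independent triples.

The lattice $Wc+pW^3$ has the basis $c,pa,pg$, for any $a\ne c$ in $S$. So
$\{a,c,c^+\}$ and $\{a,c,g\}$ are independent for it. With the
corresponding function $w$, \eqref{unit} gives $\nu(a,c,c^+)=w(c^+)-w(g)$.
This number is finite and does not depend on $a$; call it $\omega(c)$.

Now let $\{a,b,c\}$ be exact or special. The lattice $Wa+Wb+pW^3$ has the
basis $a,b,pg$. The triples $\{a,z,g\}$ with $z\in\{b,b^+,c,c^+\}$ are
independent for it, so by \eqref{unit} the corresponding $w$ takes the same
value on these four vectors. The triples $\{a,b,b^+\}$ and $\{a,c,c^+\}$
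are also independent, while $\{a,b,c\}$ is independent if and only if it is
special. Hence $\omega(b)=\omega(c)$, and $\nu(a,b,c)\ge\omega(b)$ with
equality exactly in the special case. Every element of $S$ lies in an exact
triple, and $\{u_1,u_2,u_3\}$ is exact. So $\omega$ is constant on $S$.

Over the ring $k[s]/(s^{\omega+1})$, all exact triples thus have
determinant zero, and the special triple does not. Over this ring we can
change the basis and rescale the vectors so that $u_1,u_2,u_3,[0,0],[1,0]$
have the coordinates that their names indicate. The same is then true for
all of $S$, by induction, because
\begin{align*}
[0,a]&\ \text{ lies on the lines }\ u_2[0,0]\ \text{ and }\ u_3[a,0],\\
[a',a'']&\ \text{ lies on the lines }\ u_2[a',0]\ \text{ and }\ u_1[0,a''],\\
[a'+a'',0]&\ \text{ lies on the lines }\ u_1[0,0]\ \text{ and }\ u_3[a',a''],
\end{align*}
and in each case the two lines are distinct modulo $s$. The special triple
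then has determinant $\pm p=0$, a contradiction.
\end{proof}

\medskip\noindent{\bf Step 4: Modules of finite length.}
In a bigraded $W[x,y]$-module, $x$ and $y$ have bidegrees $(1,0)$ and
$(0,1)$. We also regard such a module as graded, giving the degree
$\alpha-\beta$ to the bidegree $(\alpha,\beta)$. The reduction of a chain
$M_1\subset M_2\subset\cdots$ is the diagram
$\bar M_1\to\bar M_2\to\cdots$ of graded $k[x,y]$-modules.

\begin{lem}\label{chain}
There are a bigraded $W[x,y]$-module $B$ with $y^3B=0$, free of rank
$O(l^2)$ over $W$, and bigraded submodules
$B_0\subset B_1\subset\dots\subset B_{m+2}=B$ of finite colength, with the
following property. No chain $M_1\subset\dots\subset M_{m+2}$ of graded
$k[[s]][x,y]$-modules of finite length has the same reduction as
$B_1/B_0\subset\dots\subset B_{m+2}/B_0$. The degrees in $B$ lie between
$1$ and $2m+1$, and the ranks of its bigraded components depend only on
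$l$.
\end{lem}

\begin{proof}
Let $U$ be a free $W$-module with nonzero linear forms
$f_1,\dots,f_m:U\to W$. Define a bigraded module $B(U)$ with the following
components:
\begin{align*}
U&\ \text{ in bidegree }(i,-i) &&(1\le i\le m),\\
U&\ \text{ in bidegree }(i+1,-i) &&(0\le i\le m),\\
f_i(U)&\ \text{ in bidegree }(i+1,-i+1) &&(1\le i\le m).
\end{align*}
Thus $B(U)$ is $U$ in each odd degree from $1$ to $2m+1$, and
$U\oplus f_i(U)$ in degree $2i$. The maps $x$ and $y$ leaving degree $2i$
are the projection onto $U$. The maps $x$ and $y$ entering degree $2i$ are
$u\mapsto(0,f_i(u))$. Then $xy=yx$ and $y^3=0$.

Let $B=B(W^m)$, formed with the coordinate functions. Regard the vectors of
Lemma~\ref{plane} as linear forms $f_i$ on the dual space, and let
$U_1,\dots,U_m$ be the dual lattices. After rescaling the lattices we have
$U_1\subset\dots\subset U_m$, and $(f_1,\dots,f_m)$ embeds $U_m$ into
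$W^m$. So $B(U_1)\subset\dots\subset B(U_m)\subset B$. Choose $c\ge1$ with
$B(U_j)\cap p^cB\subset pB(U_j)$ for all $j$, and put
$$
B_0=p^{c+1}B,\qquad B_1=p^cB,\qquad B_{j+1}=B_1+B(U_j)\quad(1\le j\le m).
$$

Suppose that a chain $M_1\subset\dots\subset M_{m+2}$ as in the statement
exists. Then $M:=M_{m+2}/M_1$ has reduction $\bar B$, and its submodule
$M_{j+1}/M_1$ has reduction $\ov{B(U_j)}$. The map
$\bar M_1\to\bar M_{m+2}$ is zero. So the connecting map
$\ker(s|_M)\to\bar M_1\cong\bar B$ is surjective, and it is an isomorphism
by dimension count. Write $M(d)$ for the component of degree $d$. It follows
that the maps
\begin{equation}\label{two}
y:M(2i)\to M(2i-1),\qquad x:M(2i)\to M(2i+1)
\end{equation}
are surjective, and that their kernels are cyclic over $k[[s]]$.

We claim that $t:=xy$ vanishes on the odd components of $M$. Let
$e_1,\dots,e_m$ be the standard basis of $k^m$. We show by induction on $i$
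that each $e_j$ with $j>i$ lifts to an element of $M(2i+1)$ killed by $t$.
For $i=0$ this holds because $yM(1)=0$. Let $z_j\in M(2i-1)$, for $j\ge i$,
be such lifts. The elements $xz_j$ lie in the cyclic module $\ker y$, and
$xz_i$ is the only one of them with nonzero image in $\bar M$. So $xz_i$
generates this module, and for $j>i$ we have $xz_j=c_jxz_i$ with
$c_j\in sk[[s]]$. Write $z_j-c_jz_i=yz$. Then $tz=0$, and $xz\in M(2i+1)$
is the required lift of $e_j$. The same induction from the other end lifts
each $e_j$ with $j\le i$. Nakayama's lemma now proves the claim.

By the claim, $tM(2i)$ lies in both cyclic kernels in \eqref{two}. It is
not contained in $sM$, so it equals both kernels. The maps \eqref{two}
therefore identify all odd components of $M$ with a single module $U'$.
They also identify all odd components of $M_{j+1}/M_1$ with a single
submodule $U'_j\subset U'$, and $\bar U'_j\cong\bar U_j$. Let $f'_i$ be the
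map $x$ from $U'=M(2i-1)$ to the cyclic module $tM(2i)$. The cyclic
submodule $f'_i(U'_j)$ of $M_{j+1}/M_1$ has nonzero image in
$\ov{B(U_j)}$. Hence the reduction of $U'_j\to f'_i(U'_j)$ has the same
kernel as the reduction of $U_j\to f_i(U_j)$.

Choose surjections $k[[s]]^3\to U'_m$ and $k[[s]]\to tM(2i)$, and lift the
$f'_i$ to linear forms $\tilde f_i$ on $k[[s]]^3$. Let $\tilde U_j$ be the
preimage of $U'_j$. The surjections $\tilde U_j\to U'_j$ and
$\tilde f_i(\tilde U_j)\to f'_i(U'_j)$ are isomorphisms modulo $s$, by
dimension count. So the forms $\tilde f_i$ and the lattices dual to the
$\tilde U_j$ have the same independent triples as the configuration of
Lemma~\ref{plane}. This is impossible.
\end{proof}

\medskip\noindent{\bf Step 5: An exotic module.}
We now arrange that the kernels of the powers of $y$ record the chain of
Lemma~\ref{chain}.

\begin{lem}\label{exotic}
There is an exotic module $N$ such that the ranks $v_j=\rk N_j$ depend only
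on $l$, and $\sum_j jv_j=O(l^{14})$.
\end{lem}

\begin{proof}
Let $\rho=\rk B$, and choose $e$ with $p^eB\subset B_0$. Concatenate the
$2\rho$ chains
\begin{equation}\label{blocks}
p^{ei}B_0\subset\dots\subset p^{ei}B_{m+2}\qquad(i=2\rho-1,\dots,1,0).
\end{equation}
Between any two consecutive terms $L\subset L'$ insert $L+y^2L'$ and
$L+yL'$. Number the result as $L_3\subset L_4\subset\dots\subset L_h$, where
$h=6\rho(m+3)$, and put $L_b=L_3$ for $b<3$. Since $y^3B=0$, we have
\begin{equation}\label{shift}
yL_b\subset L_{b-1}.
\end{equation}
Shift the bigrading of $B$ by $(h,0)$, so that all its degrees exceed $h$.
Below, the indices $b$, $b'$ and $c$ lie between $3$ and $h$.

\smallskip\noindent\emph{The construction.}
For each bidegree $(\alpha,\beta)$ of $B$ and each $b$, put
$a=\alpha-\beta-b$ and
$$
T_{\alpha,\beta,b}=W[x,y]/(x^a,y^b)\otimes_W L_b(\alpha,\beta),\qquad
\deg(x^iy^j\otimes z)=b+i-j .
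$$
Here $L_b(\alpha,\beta)$ is a bigraded component, and $x,y$ act on the first
factor. (These rectangular modules are familiar from cluster theory
\cite{GLS}.) Let $T$ be the direct sum of all of them, let $T'$ be a second
copy of $T$, and put $N=T\oplus B\oplus T'$. Its graded ranks depend only
on $l$. Its degrees are positive and $O(h)$, and its rank is $O(\rho h^3)$.
Since $\rho=O(l^2)$ and $h=O(l^3)$, we get $\sum_j jv_j=O(l^{14})$.

For $z\in B$ of bidegree $(\alpha,\beta)$ and $d>b'$, define
$$
\varphi^d_{b'}(z)=\sum_{u\ge0}x^{d-1-b'}\otimes x^uz\ \in\
\bigoplus_{u\ge0}T'_{\alpha+u,\beta,b'}[1/p].
$$
Then $x\varphi^d_{b'}(z)=\varphi^{d+1}_{b'}(z)$. If $d=\deg z$, then also
$\varphi^{d+1}_{b'}(z)=\varphi^{d+1}_{b'}(xz)$, because the term with $u=0$
vanishes. Let $\delta$ be a power of $p$ with $\delta B\subset pL_3$, and
put $\eps=\delta^2$. Define operators $\bx,\by$ on $N$ that agree with
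$x,y$, except for the following formulas on $B$ and on the summands
$T_{\alpha,\beta,b}$ of $T$ (where $0\le i<a$ and $0\le j<b$):
\begin{align*}
\bx(x^{a-1}y^j\otimes z)&=\delta\,y^jz\in B,\\
\by z&=yz+\delta\sum_{b'}\varphi^{\deg z}_{b'}(z)\qquad(z\in B),\\
\by(x^iy^j\otimes z)&=x^iy^{j+1}\otimes z
 +\eps\sum_{b'<b-j}\varphi^{b+i-j}_{b'}(y^jz).
\end{align*}
All the added terms lie in $pN$, so $\bar N=\bar T\oplus\bar B\oplus\bar T'$
as a $k[x,y]$-module. By the two identities for $\varphi$, the commutator
$[\bx,\by]$ vanishes on $T'$, on $B$, and on the elements
$x^iy^j\otimes z\in T$ with $i<a-1$. On the remaining elements,
$$
[\bx,\by](x^{a-1}y^j\otimes z)
=-\eps\sum_{b'\ge b-j}\varphi^{a+b-j}_{b'}(y^jz),
$$
and this lies in $\eps N$ by \eqref{shift}. So $N$ is an approximate module.

\smallskip\noindent\emph{What the residue determines.}
Let $\tilde N$ be any approximate module, over either ring, with the same
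residue as $N$. We use the letters $\bx,\by,\eps$ for its data too. Let
$K_b$ be the kernel of $\by^b$ on $\tilde N/\eps\tilde N$, and let $K^0_b$
be the kernel of $K_b\to\bar N$. The map
$$
\theta_b:K^0_b\to\bar N/y^b\bar N,\qquad z\mapsto\eps^{-1}\by^bz,
$$
is well defined. It commutes with $x$ and $y$, since $[\bx,\by^b]$ maps
$\pi\tilde N$ into $\pi\eps\tilde N$. For $b<c$ we have
$\theta_c=y^{c-b}\theta_b$ on $K^0_b$.

Let $z\in L_b(\alpha,\beta)$, and let $\tilde z\in\tilde N_b$ lift the class
of $1\otimes z\in T_{\alpha,\beta,b}$. Then $\by^b\tilde z=0$ for reasons of
degree, so $\bx^a\tilde z\in K^0_b$. The element
$\psi_b(z):=\theta_b(\bx^a\tilde z)$ depends only on the residue, because
$\eps^{-1}[\by^b,\bx^a]$ is a universal polynomial in $\bx,\by,\eta$. We
can therefore compute it in $N$. With $d=\deg z$, we get
$$
\psi_b(z)=\theta_b(\delta z)=\sum_{0\le j<b}\ \sum_{b'\ge b-j}
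y^{b-1-j}\varphi^{d-j}_{b'}(y^jz)\quad\text{in }\bar N/y^b\bar N .
$$
In particular $\psi_c=y^{c-b}\psi_b$ on $L_b$. The map $\psi_b$ is a module
homomorphism. Indeed, $\bx(\delta z)=\delta xz$, while
$\by(\delta z)-\delta yz$ is a sum of terms $\eps\varphi^d_{b'}(z)$, which
are killed by $\by^b$ if $b'\le b$ and lie in $\eps N$ otherwise. Finally,
$\psi_b$ induces an injection on $\bar L_b$. To see this, take $z\in L_b$
of degree $\alpha-\beta$. The coefficient of $x^{a-1}y^{b-1}$ in the
$T'_{\alpha,\beta,b}$-component of $\psi_b(z)$ is the
$(\alpha,\beta)$-component of $\bar z$, and $y^b\bar N$ has no
$T'_{\alpha,\beta,b}$-component.

Let $G_b$ be the kernel of $y^b$ on $\bar T\oplus\bar T'$. The kernel of
$y^b$ on $\bar N$ is $G_b\oplus\bar B$. In each rectangle the kernel of
$y^b$ is generated in degrees at most $b$, so the image of $K_b$ in
$\bar N$ contains $G_b$. Now put the operator $\by^b$ on $\tilde N$ in Smith
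normal form. Let $n_1$ diagonal entries be divisible by $\eps$, and let
$n_2$ further entries be divisible by $\pi$. Then the image of $K_b$ in
$\bar N$ has dimension $n_1$, and $\theta_b$ is injective on the space
$K^0_b/\pi K_b$, of dimension $n_2$. Thus
$$
n_1\ge\dim G_b,\qquad n_2\ge\dim\psi_b(L_b)=\rho,\qquad
n_1+n_2=\dim G_b+\rho .
$$
Both inequalities must be equalities. We obtain exact sequences of graded
$k[x,y]$-modules
\begin{equation}\label{exact}
0\to\bar L_b\to\bar K_b\to G_b\to0,
\end{equation}
compatible with the inclusions for $b<c$. Moreover, the number
$\chi_b:=\length K_b-\nu(\eps)\dim G_b$ satisfies
$0\le\chi_b\le\rho\,\nu(\eps)$.

\smallskip\noindent\emph{Recovering the chain.}
Suppose now that $\tilde N$ is defined over $k[[s]]$. After the
substitution $s\mapsto s^2$, which preserves the residue, its parameter has
even valuation. Let $\delta$ now denote the power of $s$ with
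$2\nu(\delta)=\nu(\eps)$, and put $A=k[[s]]/(\eps)$.

Let $b<c$ and $Q=K_c/K_b$. Choose elements of $K_c$ that lift a basis of a
complement to $G_b$ in $G_c$. Since $y^b$ is injective on this complement,
they generate a free $A$-submodule of $Q$ of rank $\dim G_c/G_b$. The ring
$A$ is self-injective, so this submodule has a complement $Q'$, and
$\length Q'=\chi_c-\chi_b$. In particular, $\chi_b$ is nondecreasing in
$b$.

For an $A$-module $P$ put $\tau P=\ker(\delta|_P)/\delta P$. The functor
$\tau$ kills free modules. If $\chi_c-\chi_b\le\nu(\delta)$, then
$\delta Q'=0$, and so $\tau Q\cong Q'$ as an $A$-module. In this case the
natural map $\ov{\tau Q}\to\bar Q$ is injective, and its image has
codimension $\dim G_c/G_b$. The image goes to zero in $G_c/G_b$, since
$\delta z\in K_b$ implies $y^b\bar z=0$. Comparing with \eqref{exact}, we
get a natural isomorphism of graded $k[x,y]$-modules
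\begin{equation}\label{top}
\ov{\tau(K_c/K_b)}\cong\ov{L_c/L_b}.
\end{equation}

There are $2\rho$ chains \eqref{blocks}, and the total increase of $\chi_b$
is at most $2\rho\,\nu(\delta)$. So along one of these chains the increase
is at most $\nu(\delta)$. Let $L_{b_0}\subset\dots\subset L_{b_{m+2}}$ be
that chain, and put $M_j=\tau(K_{b_j}/K_{b_0})$. These are graded
$k[[s]][x,y]$-modules of finite length. The sequence
$$
M_j\to M_{j+1}\to\tau(K_{b_{j+1}}/K_{b_j})
$$
is exact in the middle, because $\tau$ is the homology of the differential
$\delta$. The length of the middle term is the sum of the lengths of the
other two, so the first map is injective. By \eqref{top}, the chain
$M_1\subset\dots\subset M_{m+2}$ has the same reduction as
$B_1/B_0\subset\dots\subset B_{m+2}/B_0$. This contradicts
Lemma~\ref{chain}, so $N$ is exotic.
\end{proof}

To finish, apply Lemma~\ref{transfer} to the module of Lemma~\ref{exotic}.
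The resulting partitions have size $n=O(l^{14})$ and satisfy \eqref{jump}.
They depend only on the ranks $v_j$, and so they are the same for all
primes $p\le2^l$. Theorem~\ref{main} is proved. \qed

\begin{rem}
The proof of Lemma~\ref{special}, without the second $W$-point, shows that
$M^{(p)}_\mu(\lambda)\ge M^{(0)}_\mu(\lambda)$ always. For fixed $n$,
equality holds for all but finitely many $p$, by generic freeness of the
associated graded ring over $\mathbb Z$. Theorem~\ref{main} shows that the
largest exceptional prime exceeds $\exp(cn^{1/14})$ for some $c>0$ and
infinitely many $n$. We have not tried to optimize the exponent, and we do
not know the smallest $n$ that has an exceptional prime.
\end{rem}

\begin{rem}
Williamson \cite{Wi} found exponentially large torsion primes in the
intersection cohomology of Schubert varieties. In that setting the variety
is fixed and the field of coefficients varies. In Theorem~\ref{main} it is
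the ground field that varies, and we know of no implication between the
two results.
\end{rem}

\begin{rem}
Theorem~\ref{main} does not exclude a formula for $M^{(0)}_\mu(\lambda)$
alone, and finding one remains an open problem. It does show that such a
formula cannot be derived by an argument that works over every field, as
the arguments of \cite{RZ} and \cite{LY} do.
\end{rem}

\end{document}
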